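\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of uniqueness at infinity in time for the
Maxwell-Schr\"odinger system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginibre and Velo showed that solutions of the Maxwell-Schr\"odinger system,
however large, are determined by their behaviour at infinite time. We derive
their theorem from an $L^2$ estimate for the difference of two wave functions,
an $L^3$ estimate for the difference of the magnetic potentials, and the
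continuity equation. No phase correction is introduced, and no derivative or
weighted norm of the difference of the wave functions has to be propagated.
The proof also gives more: it is enough that this difference tend to zero in
$L^2$, at no particular rate.
\end{abstract}

\noindent MS Classification: Primary 35P25. Secondary 35B40, 35Q40.

\smallskip
\noindent Key words: Maxwell-Schr\"odinger system, long range scattering,
uniqueness, continuity equation.

\section{Introduction}

The subject of this paper is the uniqueness theorem of Ginibre and Velo
\cite{GVu} for the Maxwell-Schr\"odinger (MS) system in $\mathbb R^{3+1}$,
which couples a Schr\"odinger wave function to its own electromagnetic field.
In the Coulomb gauge $\nabla\cdot A=0$ the equations are
\begin{align}
i\partial_t u&=-\tfrac12\Delta_Au+g(u)u, \label{S}\\
(\partial_t^2-\Delta)A&=P\im\overline u\,\nabla_Au. \label{M}
\end{align}
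Here $u$ takes values in $\mathbb C$ and $A$ in $\mathbb R^3$, $P$ is the
orthogonal projection onto divergence free fields, and
\[
\nabla_A=\nabla-iA,\qquad \Delta_A=\nabla_A^2,\qquad
g(u)=(4\pi|x|)^{-1}\star|u|^2 .
\]

For the Cauchy problem at finite times we refer to \cite{BT,NW}. At large
times the potentials decay only like $t^{-1}$, so that the asymptotic form of
$u$ contains a logarithmically divergent phase. Solutions with such prescribed
asymptotics were constructed under smallness conditions in \cite{Sh,Ts}, and
for data of any size in \cite{GVII}; see \cite{LW} for the Lorenz gauge. The
uniqueness theorem which goes with \cite{GVII} is the main result of
\cite{GVu}, and both are reviewed in \cite{GVr}. Its proof writes $u$ in terms
of an amplitude and a phase, splits the magnetic potential into long and short
range parts, and compares two solutions of the resulting auxiliary system,
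with the amplitudes measured in $H^1$ and in a weighted $L^2$ space. We shall
see that none of these steps is needed.

As in \cite{GVu}, we fix the asymptotic magnetic potential $A_0$, a divergence
free solution of the free wave equation, and take \eqref{M} in the integral
form
\begin{equation}\label{MI}
A(t)=A_0(t)-\int_t^\infty\omega^{-1}\sin(\omega(t-s))\,
P\im(\overline u\,\nabla_Au)(s)\,ds,
\end{equation}
where $\omega=(-\Delta)^{1/2}$. This form implies $\nabla\cdot A=0$. Equation
\eqref{S} is understood in the sense of distributions. We write $\|\cdot\|_r$
for the norm of $L^r(\mathbb R^3)$, and we set $\jx=(1+|x|^2)^{1/2}$,
$\dot H^1=\{f\in L^6:\nabla f\in L^2\}$ and
$\widetilde u(t)=e^{-it\Delta/2}u(t)$. The space $V_\star$ is defined by the
norm
\[
\|f;V_\star\|=\|\jx^3f\|_2+\|\jx^2\nabla f\|_2 .
\]
We prove the following result, in which the constants $C$ are arbitrary.

\begin{proposition}\label{main}
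Let $I=[T,\infty)$ with $T\ge1$, and let $\eps=1/28$. Let $(u_i,A_i)$,
$i=1,2$, solve \eqref{S} \eqref{MI} in $I$ with the same $A_0$, with
$\widetilde u_i\in L^\infty_{loc}(I,V_\star)$ and
$A_i-A_0\in L^\infty_{loc}(I,\dot H^1)$. Suppose that for $t\in I$
\begin{gather}
\|A_0(t)\|_\infty\le C\,t^{-1}, \label{H0}\\
\|\widetilde u_i(t);V_\star\|+t^{1/2}\|\nabla(A_i-A_0)(t)\|_2
\le C\,t^{\eps/2}, \label{H1}
\end{gather}
and that
\begin{equation}\label{H2}
\lim_{t\to\infty}\|u_1(t)-u_2(t)\|_2=0 .
\end{equation}
Then the two solutions coincide in $I$.
\end{proposition}

The theorem of Ginibre and Velo is a special case.

\begin{corollary}[{\cite[Proposition 1.1]{GVu}}]\label{cor}
Let $\alpha\ge0$, $L=1+\ln t$ and $S=t\partial_t+x\cdot\nabla+1$.
Proposition~\ref{main} remains true if \eqref{H0}--\eqref{H2} are replaced by
\begin{gather}
\|\nabla^kS^jA_0(t)\|_\infty+\|\nabla^k(x\cdot A_0)(t)\|_\infty\le C\,t^{-1}
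\qquad(j+k\le1), \label{G0}\\
\|x^k\nabla^\ell\widetilde u_i(t)\|_2\le C\,L^\alpha
\qquad(\ell\le1,\ k+\ell\le3), \label{G1}\\
\|\nabla(A_i-A_0)(t)\|_2\le C\,t^{-1/2}L^{2\alpha}, \label{G2}\\
\|\langle x/t\rangle(u_1-u_2)(t)\|_2\le C\,h_\star(t), \label{G3}
\end{gather}
where $j,k,\ell$ are non negative integers,
$h_\star\in\mathcal C(I,\mathbb R^+)$, and
$\overline h_\star=tL^{3+9\alpha}h_\star$ is non increasing for large $t$,
with $\int_t^\infty s^{-1}\overline h_\star(s)\,ds\le c\,\overline h_\star(t)$
in $I$.
\end{corollary}

\begin{proof}
Condition \eqref{H0} is contained in \eqref{G0}, and \eqref{H1} follows from
\eqref{G1} \eqref{G2} because $L^{2\alpha}\le Ct^{\eps/2}$. Since
$\overline h_\star$ is bounded, $h_\star(t)\le Ct^{-1}$, so that \eqref{G3}
gives \eqref{H2}.
\end{proof}

\begin{remark}
Proposition~\ref{main} dispenses with the weight and the rate in \eqref{G3},
and with all the conditions on $\nabla A_0$, $SA_0$ and $x\cdot A_0$. The
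value of $\eps$ is chosen for convenience.
\end{remark}

The idea is as follows. A direct $L^2$ estimate of $u_1-u_2$ produces a
Gronwall coefficient of order at least $t^{-1}$, which is neither integrable
nor, for large data, a small multiple of $t^{-1}$. However, the terms
responsible for it depend on $u_1-u_2$ only through $|u_1|^2-|u_2|^2$, and
they involve that quantity only in Sobolev norms of negative order. In the
variable $x/t$, the low frequencies of the density difference gain a power of
$t$ from the continuity equation, and the high frequencies gain one from the
negative order. This closes the estimate.

Two of the ingredients come from earlier work. The use of the continuity
equation in long range scattering is due to Nakanishi \cite{Na}, for the
Hartree equation. Ginibre and Velo took it up for the Wave-Schr\"odinger system
\cite{GVw} and, together with a time dependent frequency cut off, for Hartree
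equations \cite{GVh}. In those papers it is combined with a phase correction
in order to construct solutions; here it is applied directly to the difference
of two given solutions. The use of $P$ to remove a derivative from the
current, and the comparison of two solutions at the level of $L^2$ for $u$ and
of half a derivative for $A$, belong to the finite time theory of Nakamura and
Wada \cite{NW}. For power nonlinearities, where no smoothing is available, the
same large data obstruction has recently been overcome by modified energy
methods \cite{KM,SW}. No result of these papers is used below. We need only
Plancherel's theorem and the H\"older and Sobolev inequalities.

Section 2 rewrites the system in the variable $x/t$. Section 3 contains the
bounds on the individual solutions. In Section 4 we estimate their difference
and prove Proposition~\ref{main}.

\section{The rescaled system}

We use the customary change of unknowns
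\begin{equation}\label{cv}
u(t,x)=(it)^{-3/2}e^{ix^2/2t}\,v(t,x/t),\qquad A(t,x)=t^{-1}B(t,x/t),
\end{equation}
which is the pseudoconformal transformation of \cite{GVu} without the
inversion of time. It preserves the gauge condition, the $L^2$ norm of the
wave function and the $L^3$ norm of the magnetic potential. The operators
$\nabla_A$ and $i\partial_t$ acting on $u$ become respectively
\[
ix+t^{-1}\nabla_B\qquad\text{and}\qquad
i\partial_t+\tfrac12x^2-it^{-1}\big(x\cdot\nabla+\tfrac32\big)
\]
acting on $v$. Moreover $g(u)(t,x)=t^{-1}g(v)(t,x/t)$ and
\[
\tfrac12(ix+t^{-1}\nabla_B)^2=-\tfrac12x^2
+it^{-1}\big(x\cdot\nabla+\tfrac32\big)+t^{-1}x\cdot B
+\tfrac12t^{-2}\Delta_B .
\]
Hence \eqref{S} reads
\begin{equation}\label{Sv}
i\partial_tv=Hv,\qquad
H=-\tfrac12t^{-2}\Delta_B+t^{-1}\big(g(v)-x\cdot B\big),
\end{equation}
and the current in \eqref{MI} is
\begin{equation}\label{cur}
\im(\overline u\,\nabla_Au)(t,x)=t^{-3}\big(x|v|^2+t^{-1}J\big)(t,x/t),
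\qquad J=\im\overline v\,\nabla_Bv .
\end{equation}
Finally, if $F$ is the unitary Fourier transform, the explicit kernel of
$e^{it\Delta/2}$ gives
\begin{equation}\label{vF}
v=F\big(e^{ix^2/2t}\,\widetilde u\big),\qquad
xv=F\big(e^{ix^2/2t}(t^{-1}x-i\nabla)\widetilde u\big).
\end{equation}

\section{Notation and preliminary estimates}

From here on the hypotheses of Proposition~\ref{main} are in force. The
quantities of Section 2 attached to $(u_i,A_i)$ are called $v_i$, $B_i$,
$H_i$, $J_i$, and $B_0$ corresponds to $A_0$. Constants $C$ may depend on the
two solutions, but not on time, and relations at fixed time are meant for
almost every $t\in I$. We use the embeddings $H^1\subset L^r$ for
$2\le r\le6$ and $H^2\subset L^r$ for $2\le r\le\infty$, and the Sobolev
inequalities
\begin{equation}\label{sob}
\|f\|_6\le C\|\omega f\|_2,\qquad \|f\|_3\le C\|\omega^{1/2}f\|_2,\qquad
\|\omega^{-1/2}f\|_2\le C\|f\|_{3/2}.
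\end{equation}

\begin{lemma}\label{apriori}
{\rm(1)} For $i,k\in\{1,2\}$ and $2\le r\le6$,
\begin{equation}\label{ap}
\|\jx v_i\|_\infty+\|\jx v_i\|_r+\|\jx\nabla_{B_k}v_i\|_r\le C\,t^{\eps}.
\end{equation}
The integral in \eqref{MI} converges absolutely in $\dot H^1$.

{\rm(2)} The functions $v_i$ are locally Lipschitz from $I$ to $L^2$, the
norms $\|v_i\|_2$ are constant, and
\begin{equation}\label{cont}
\partial_t|v_i|^2=-t^{-2}\,\nabla\cdot J_i .
\end{equation}
\end{lemma}

\begin{proof}
\underline{Part (1).} By \eqref{vF}, \eqref{H1} and $t\ge1$, the $H^2$ norms
of $v_i$ and $xv_i$ are at most $Ct^{\eps/2}$. The same bound therefore holds
for $\jx v_i$ in $L^2\cap L^\infty$ and for $\jx\nabla v_i$ in $L^2\cap L^6$.
By \eqref{H0} \eqref{H1} and scaling,
\begin{equation}\label{Bb}
\|B_0\|_\infty\le C,\qquad
\|B_k-B_0\|_6\le C\,t^{1/2}\|\nabla(A_k-A_0)\|_2\le C\,t^{\eps/2}.
\end{equation}
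H\"older's inequality gives $\|\jx B_kv_i\|_r\le Ct^\eps$ for $2\le r\le6$,
and \eqref{ap} follows. By \eqref{cur} \eqref{ap}, the $L^2$ norm of the
current in \eqref{MI} is at most $Cs^{-3/2+2\eps}$, which is integrable.

\underline{Part (2).} Since $\nabla\cdot B_i=0$,
\[
\Delta_{B_i}v_i=\Delta v_i-iB_i\cdot(\nabla v_i+\nabla_{B_i}v_i).
\]
Multiplication by $B_i$ maps $L^2\cap L^3$ into $L^2$ by \eqref{Bb}, and
$g(v_i)$ is bounded because $|v_i|^2\in L^1\cap L^\infty$. Thus each term of
$H_iv_i$ lies in $L^\infty_{loc}(I,L^2)$, and so does $\partial_tv_i$. We may
therefore compute
\[
\partial_t|v_i|^2=2\im\overline v_iH_iv_i
=-t^{-2}\im\overline v_i\Delta_{B_i}v_i=-t^{-2}\,\nabla\cdot J_i .
\]
As $J_i$ and $\nabla\cdot J_i$ are integrable in space, $\|v_i\|_2$ is
constant.
\end{proof}

\section{Uniqueness}

We set
\[
w=v_1-v_2,\qquad b=B_1-B_2,\qquad
\rho=|v_1|^2-|v_2|^2=\re\overline w\,(v_1+v_2),
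\]
and we measure the distance between the two solutions by
\begin{equation}\label{y}
y(t)=\|w(t)\|_2+\|(bv_2)(t)\|_2 .
\end{equation}
Since $ib=\nabla_{B_2}-\nabla_{B_1}$, we know from \eqref{ap} that
\begin{equation}\label{y0}
y(t)\le Y_0\,t^{\eps}
\end{equation}
for some constant $Y_0$. The difference of the currents is
\[
J_1-J_2=\im\big(\overline w\,\nabla_{B_1}v_1
+\overline v_2\nabla_{B_1}w\big)-b|v_2|^2 .
\]
The identity
$\overline v_2\nabla_{B_1}w=\nabla(\overline v_2w)
-w\,\overline{\nabla_{B_1}v_2}$
takes the derivative off $w$ and gives $J_1-J_2=\nabla p+q$, with
\begin{equation}\label{pq}
p=\im\overline v_2w,\qquad
q=\im\overline w\,\nabla_{B_1}(v_1+v_2)-(bv_2)\overline v_2 .
\end{equation}
Every term of $\rho$, $p$ and $q$ is, up to conjugation, the product of $w$ or
$bv_2$ with a factor bounded in \eqref{ap}. By H\"older's inequality, with
that factor taken in $L^\infty$, $L^2$, $L^2$ and $L^6$ respectively,
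\begin{equation}\label{bil}
\|\jx\rho\|_2+\|\jx p\|_1+\|\jx q\|_1+\|q\|_{3/2}\le C\,t^{\eps}y(t).
\end{equation}

The first lemma consists of the basic estimates for the Schr\"odinger and wave
equations.

\begin{lemma}\label{diff}
For $t\in I$,
\begin{align}
\|w(t)\|_2&\le C\int_t^\infty s^{-1+\eps}
\big(\|\omega^{-1}\rho(s)\|_2+\|b(s)\|_3\big)\,ds, \label{w}\\
\|b(t)\|_3&\le C\int_t^\infty s^{-1}
\big(\|\omega^{-1/2}(x\rho)(s)\|_2+s^{-1+\eps}y(s)\big)\,ds. \label{b}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Sv} and the gauge condition, $i\partial_tw=H_1w+R$, where
\[
R=(H_1-H_2)v_2=\tfrac i2t^{-2}\,b\cdot(\nabla_{B_1}+\nabla_{B_2})v_2
-t^{-1}b\cdot xv_2+t^{-1}(\omega^{-2}\rho)\,v_2 .
\]
We put $b$ in $L^3$ and $\omega^{-2}\rho$ in $L^6$. Then \eqref{sob}
\eqref{ap} give
\[
\|R\|_2\le C\,t^{-1+\eps}\big(\|b\|_3+\|\omega^{-1}\rho\|_2\big).
\]
The scalar product $\langle w,H_1w\rangle$ is real, so that
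$|\partial_t\|w\|_2^2|\le2\|w\|_2\|R\|_2$. Since $\|w\|_2=\|u_1-u_2\|_2$ tends
to zero at infinity, we obtain
$\|w(t)\|_2\le\int_t^\infty\|R(s)\|_2\,ds$, which proves \eqref{w}.

We next subtract the two equations \eqref{MI} and use \eqref{cur}. The term
$\nabla p$ is annihilated by $P$, and there remains
\[
(A_1-A_2)(t)=-\int_t^\infty\omega^{-1}\sin(\omega(t-s))\,Pf(s)\,ds,
\]
with $f(s,x)=s^{-3}(x\rho+s^{-1}q)(s,x/s)$. Both $P$ and $\sin(\omega(t-s))$
are Fourier multipliers of norm at most one in $L^2$. By \eqref{sob} and
scaling, the $L^3$ norm of the integrand is therefore at most
\[
C\|\omega^{-1/2}f(s)\|_2
=C\,s^{-1}\|\omega^{-1/2}(x\rho+s^{-1}q)(s)\|_2 .
\]
Now $\|\omega^{-1/2}q\|_2\le C\|q\|_{3/2}\le Cs^\eps y(s)$ by \eqref{sob}
\eqref{bil}, and $\|A_1-A_2\|_3=\|b\|_3$. This proves \eqref{b}.
\end{proof}

The second lemma shows that the two norms of $\rho$ in \eqref{w} \eqref{b}
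decay faster than $y$.

\begin{lemma}\label{dens}
Suppose that $y(t)\le Y t^{-\lambda}$ in $I$, with $Y\ge0$ and
$\lambda\ge-\eps$. Then
\begin{equation}\label{gain}
\|\omega^{-1}\rho(t)\|_2+\|\omega^{-1/2}(x\rho)(t)\|_2
\le C\,Y\,t^{-\lambda-3\eps}
\end{equation}
in $I$, where $C$ does not depend on $Y$ or $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{cont}, $\partial_t\rho=-t^{-2}(\Delta p+\nabla\cdot q)$. Moreover
$\|\rho\|_1\le\|w\|_2(\|v_1\|_2+\|v_2\|_2)$ tends to zero at infinity, because
the norms $\|v_i\|_2$ are constant. We fix $t$, set $N=Yt^{\eps-\lambda}$, and
integrate from $t$ to infinity. In the sense of distributions,
\[
\rho(t)=\Delta p_*+\nabla\cdot q_*,\qquad
(p_*,q_*)=\int_t^\infty s^{-2}(p,q)(s)\,ds .
\]
By \eqref{bil} and since $1+\lambda-\eps\ge1/2$, the integrals converge and
\[
\|\jx p_*\|_1+\|\jx q_*\|_1\le CNt^{-1}.
\]
Hence $Fp_*$, $Fq_*$ and their first derivatives are bounded by $CNt^{-1}$.
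Let $\sigma$ stand for $\rho(t)$ or $x\rho(t)$. From
$F\rho(t)=-|\xi|^2Fp_*+i\xi\cdot Fq_*$ and $F(x\rho)=i\nabla_\xi F\rho$ we get
the first of the two bounds
\[
|F\sigma(\xi)|\le CNt^{-1}\langle\xi\rangle^2,\qquad \|F\sigma\|_2\le CN,
\]
and the second one is contained in \eqref{bil}. Let $K=t^{2/7}\ge1$. We use
the first bound for $|\xi|\le K$ and the second for $|\xi|>K$. For $m=1/2$ or
$m=1$ this yields
\[
\|\omega^{-m}\sigma\|_2^2\le CN^2\big(t^{-2}K^{7-2m}+K^{-2m}\big)
=2CN^2K^{-2m}\le 2CN^2t^{-2/7}.
\]
Since $1/7=4\eps$, this proves \eqref{gain}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{main}]
Suppose that $y(t)\le Yt^{-\lambda}$ in $I$ for some $\lambda\ge-\eps$. The
constants below do not depend on $Y$ or $\lambda$. We insert \eqref{gain} in
\eqref{b} and use $s^{-1+\eps}\le s^{-3\eps}$ to obtain
\begin{equation}\label{b2}
\|b(t)\|_3\le CY\int_t^\infty s^{-1-\lambda-3\eps}\,ds
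=\frac{CY}{\lambda+3\eps}\,t^{-\lambda-3\eps}.
\end{equation}
We then insert \eqref{gain} and \eqref{b2} in \eqref{w}. As
$\lambda+3\eps\ge2\eps$, we find
\[
\|w(t)\|_2\le CY\int_t^\infty s^{-1-\lambda-2\eps}\,ds
=\frac{CY}{\lambda+2\eps}\,t^{-\lambda-2\eps}.
\]
Finally $\|bv_2\|_2\le\|b\|_3\|v_2\|_6\le Ct^\eps\|b\|_3$. Altogether, there
is a constant $C_0$ such that for all $Y\ge0$ and all $\lambda\ge-\eps$
\begin{equation}\label{step}
y(t)\le Y\,t^{-\lambda}\ \text{ in } I\quad\Longrightarrow\quad
y(t)\le\frac{C_0Y}{\lambda+2\eps}\,t^{-(\lambda+2\eps)}\ \text{ in } I .
\end{equation}
We start from \eqref{y0}, where $\lambda=-\eps$, and apply \eqref{step}
repeatedly. The exponent after $n\ge1$ steps is
$\lambda_n=(2n-1)\eps\ge n\eps$, so that
\[
y(t)\le\frac{C_0^n\,Y_0}{\lambda_1\cdots\lambda_n}\,t^{-\lambda_n}
\le Y_0\,\frac{(C_0/\eps)^n}{n!}
\]
in the whole of $I$. Letting $n\to\infty$ gives $y=0$, and in particular
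$w=0$. Then \eqref{b2} with $Y=0$ gives $b=0$. By \eqref{cv}, $u_1=u_2$ and
$A_1=A_2$ in $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru, D. Tataru, Global wellposedness in the energy space
for the Maxwell-Schr\"odinger system, Commun. Math. Phys. {\bf 288} (2009),
145--198.

\bibitem{GVII} J. Ginibre, G. Velo, Long range scattering and modified wave
operators for the Maxwell-Schr\"odinger system II. The general case, Ann.
Henri Poincar\'e {\bf 8} (2007), 917--994.

\bibitem{GVu} J. Ginibre, G. Velo, Uniqueness at infinity in time for the
Maxwell-Schr\"odinger system with arbitrarily large asymptotic data, Port.
Math. {\bf 65} (2008), 509--534. Statement numbers refer to arXiv:0707.1406.

\bibitem{GVr} J. Ginibre, G. Velo, Long range scattering for the
Maxwell-Schr\"odinger system with arbitrarily large asymptotic data, Hokkaido
Math. J. {\bf 37} (2008), 795--811.

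\bibitem{GVw} J. Ginibre, G. Velo, Long range scattering for the
Wave-Schr\"odinger system revisited, J. Differential Equations {\bf 252}
(2012), 1642--1667.

\bibitem{GVh} J. Ginibre, G. Velo, Modified wave operators without loss of
regularity for some long range Hartree equations. I, arXiv:1205.4943.

\bibitem{KM} M. Kawamoto, H. Mizutani, Modified wave operators for the
defocusing cubic nonlinear Schr\"odinger equation in one space dimension with
large scattering data, arXiv:2506.01871.

\bibitem{LW} Y. Liu, T. Wada, Long range scattering for the
Maxwell-Schr\"odinger system in the Lorenz gauge without any restriction on
the size of data, J. Differential Equations {\bf 269} (2020), 2798--2852.

\bibitem{NW} M. Nakamura, T. Wada, Local well-posedness for the
Maxwell-Schr\"odinger equation, Math. Ann. {\bf 332} (2005), 565--604.

\bibitem{Na} K. Nakanishi, Modified wave operators for the Hartree equation
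with data, image and convergence in the same space, Commun. Pure Appl. Anal.
{\bf 1} (2002), 237--252.

\bibitem{SW} J. Shen, Y. Wu, Modified wave operators for the critical
long-range nonlinear Schr\"odinger equation, arXiv:2611.31754.

\bibitem{Sh} A. Shimomura, Modified wave operators for Maxwell-Schr\"odinger
equations in three space dimensions, Ann. Henri Poincar\'e {\bf 4} (2003),
661--683.

\bibitem{Ts} Y. Tsutsumi, Global existence and asymptotic behavior of
solutions for the Maxwell-Schr\"odinger equations in three space dimensions,
Commun. Math. Phys. {\bf 151} (1993), 543--576.

\end{thebibliography}
\end{document}
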